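\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{Almost Similar Triangles in the Plane:\\ All but Finitely Many Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(n,T,\eps)$ be the largest number of triangles, spanned by $n$ points in the plane, whose angles are within $\eps$ of those of $T$. Balogh, Clemen and Lidick\'y proved that $h(n,T,\eps)=(1+o(1))n^3/24$ for almost every $T$ and small $\eps$. We determine the asymptotics for all but finitely many shapes: the answer is $n^3/15$ if $T$ is right-angled and $n^3/24$ otherwise. Exceptional shapes exist, and all of them have algebraic side ratios. Among isosceles triangles without a right angle there is exactly one exception, and we find its density. For every triangle, the optimal density comes from iterating a configuration of at most $47$ points. The proofs do not use a computer.
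\end{abstract}

\noindent\textbf{Keywords:} similar triangles, extremal hypergraphs, finite fields.

\noindent 2020 Mathematics Subject Classification: 52C45, 05D05, 05C65

\section{Introduction}

Two triangles are \emph{$\eps$-similar} if, after the angles of each are sorted, corresponding angles differ by less than $\eps$. Fix a triangle $T$ and an $\eps>0$ smaller than its angles. B\'ar\'any and F\"uredi~\cite{BF} asked for the maximum number $h(n,T,\eps)$ of triangles $\eps$-similar to $T$ among $n$ points in the plane. They showed~\cite[Theorem~1.3]{BF} that the \emph{density} $h(T,\eps):=\lim_{n\to\infty}h(n,T,\eps)/n^3$ exists, and that for all $n$
\begin{equation}\label{eq:BF}
h(T,\eps)\,n(n-1)(n-2)\le h(n,T,\eps)\le h(T,\eps)\,(n^3-n).
\end{equation}

The basic construction puts a tiny cluster of about $n/3$ points at each vertex of $T$ and builds each cluster in the same way. It has $n^3/24-O(n\log n)$ triangles $\eps$-similar to $T$, and exactly $(n^3-n)/24$ when $n$ is a power of $3$. It is optimal for triangles that are nearly equilateral~\cite{BF}. A right-angled triangle allows four clusters at the corners of a rectangle, which gives density $1/15$. B\'ar\'any and F\"uredi also found three special shapes:
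\begin{itemize}
\item the isosceles right triangle, with density at least $1/(6+6\sqrt2)>1/15$;
\item the triangle with angles $120^\circ,30^\circ,30^\circ$, with density at least $1/(9+4\sqrt6)>1/24$;
\item the triangle with sides $1,\rho,\rho^{3/2}$, where $\rho^3=\rho+1$, with the same lower bound $1/(9+4\sqrt6)$.
\end{itemize}
For typical shapes they came within $0.3\%$ of the lower bound, and this gap was later closed.

\begin{theo}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{thm:BCL}
For every triangle $T$ outside a set of shapes of Lebesgue measure zero, there is an $\eps>0$ with $h(T,\eps)=1/24$.
\end{theo}

The proof in~\cite{BCL} uses flag algebras. Balogh and Luo~\cite{BL} found one without a computer. Another follows from the theorem that the tight $5$-cycle minus an edge, $C_5^-$, has Tur\'an density $1/4$. That theorem is due to Lidick\'y, Mattes and Pfender~\cite{LMP} and to Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP}. All these arguments discard every shape that realizes one of finitely many forbidden hypergraphs, and the discarded set contains whole curves. For instance, every triangle with an angle of $30^\circ$ is lost (see Section~\ref{sec:forb}). The problem of treating all shapes is recorded as open in~\cite{BCL,BCD}.

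Our main result replaces the null set by a finite set, once right angles are taken into account. By the three examples above, this finite set cannot be empty.

\begin{theo}\label{thm:main}
There is a finite set $\E$ of triangle shapes such that for every $T\notin\E$ and all sufficiently small $\eps>0$,
\[
h(T,\eps)=\begin{cases}1/15&\text{if $T$ is right-angled,}\\ 1/24&\text{otherwise.}\end{cases}
\]
Every shape in $\E$ has algebraic side ratios, and its three angles are linearly dependent over $\mathbb{Q}$.
\end{theo}

We do not determine $\E$ completely, but we do so for isosceles triangles.

\begin{theo}\label{thm:iso}
Let $T$ be an isosceles triangle with apex angle $\theta\ne90^\circ$. For all sufficiently small $\eps>0$, we have $h(T,\eps)=1/(9+4\sqrt6)$ if $\theta=120^\circ$, and $h(T,\eps)=1/24$ otherwise.
\end{theo}

Both theorems rest on the following one, which has no exceptions.

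\begin{theo}\label{thm:finite}
For every triangle $T$ there are a planar set $Q$ of at most $47$ points and positive weights $(x_v)_{v\in Q}$ with sum $1$ such that, for all sufficiently small $\eps>0$,
\[
h(T,\eps)=\frac{\sum_{uvw}x_ux_vx_w}{1-\sum_v x_v^3}.
\]
The sum in the numerator runs over the triples of $Q$ that are exactly similar to $T$.
\end{theo}

The right-hand side is the density of the iterated construction based on $Q$ and $x$. Theorem~\ref{thm:main} also gives exact values for infinitely many $n$.

\begin{corl}\label{cor}
Let $T\notin\E$ and let $\eps>0$ be sufficiently small. If $T$ is not right-angled, then $h(n,T,\eps)=n^3/24-O(n\log n)$, and $h(n,T,\eps)=(n^3-n)/24$ for every power $n$ of $3$. If $T$ is right-angled, then $h(n,T,\eps)=(n^3-n)/15$ for every power $n$ of $4$.
\end{corl}

The main new step is that a minimal optimal configuration survives every specialization of the shape parameter, including reduction modulo a prime, without two of its points colliding. This lets us move from a general point of a curve of shapes to an isosceles triangle, and from there to arithmetic progressions in $\F_p$.

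In Section~\ref{sec:prep} we set up a weighted extremal problem, prove two counting lemmas, and prove Theorem~\ref{thm:finite}. Section~\ref{sec:main} contains the specialization argument and the proofs of the other results. Section~\ref{sec:concl} discusses what remains open.

\section{Preparation}\label{sec:prep}

\subsection{Terminology and Notation}

Let $G$ be a finite $3$-graph on the vertex set $V$. We write $N(u,v)$ for the set of vertices $w$ with $uvw\in E(G)$, and $L(v)$ for the link graph of $v$. For a vector $x=(x_v)_{v\in V}$ of nonnegative weights and $U\subseteq V$, put $x(U)=\sum_{u\in U}x_u$ and
\[
p_G(x)=\sum_{uvw\in E(G)}x_ux_vx_w,\qquad \ell_v(x)=\sum_{uw\in L(v)}x_ux_w,\qquad q(x)=x(V)^3-\sum_{v\in V}x_v^3 .
\]
Let $e_3(x)$ be the sum of $x_ux_vx_w$ over all $3$-subsets of $V$. Let $e_{21}(x)$ be the sum of $x_u^2x_v$ over all ordered pairs with $u\ne v$. Then
\begin{equation}\label{eq:q}
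q(x)=3e_{21}(x)+6e_3(x).
\end{equation}

\begin{defn}
\begin{itemize}
\item $\lambda(G)$ is the least $\lambda\ge0$ such that $p_G(x)\le\lambda q(x)$ for all $x\ge0$. For an infinite $3$-graph, it is the supremum over all finite induced subgraphs.
\item $G$ is \emph{critical} if it has an edge and $\lambda(G[U])<\lambda(G)$ for every proper subset $U$ of $V$.
\item A partition of $V$ into at least two nonempty parts is \emph{closed} if no edge has exactly two vertices in one part.
\end{itemize}
\end{defn}

The ratio $p_G/q$ was used for constructions in~\cite{BF}. The function $\lambda$ is monotone under taking subgraphs, and every finite $3$-graph with an edge has a critical induced subgraph with the same value of $\lambda$. The next lemma is an analogue of standard facts about hypergraph Lagrangians~\cite{FR}.

\begin{lemma}\label{lem:crit}
Let $G$ be critical and let $\lambda=\lambda(G)$.
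\begin{enumerate}
\item[(a)] The only closed partition of $G$ is the partition into singletons. In particular, every pair of vertices lies in an edge.
\item[(b)] There are positive weights $x$ with sum $1$ such that $p_G(x)=\lambda q(x)$ and $\ell_v(x)=3\lambda(1-x_v^2)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $V_1,\dots,V_k$ is a closed partition with a part of size at least two. Let $\lambda'$ be the maximum of $\lambda(G[U])$ over all sets $U$ that are parts or transversals of the partition. These sets are proper, so $\lambda'<\lambda$.

Take positive weights $x$ and put $y_i=x(V_i)$. Form a random transversal $U$ by choosing $u\in V_i$ with probability $x_u/y_i$, independently for each $i$, and give the chosen vertex weight $y_i$. The edges meeting three parts contribute
\[
\mathbb{E}\,p_{G[U]}(y)\le\lambda'\Big(x(V)^3-\sum_i y_i^3\Big)
\]
to $p_G(x)$. The edges inside $V_i$ contribute at most $\lambda'(y_i^3-\sum_{v\in V_i}x_v^3)$. There are no other edges, so $p_G(x)\le\lambda'q(x)$. By continuity this holds for all $x\geq0$, a contradiction. A pair that lies in no edge would form a closed partition together with the remaining singletons.

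(b) Suppose that $x(V)=1$ and some weight equals $1-t$. Then $p_G(x)\le t^2$ and $q(x)\ge3t(1-t)^2$. So $p_G/q$ tends to $0$ at the vertices of the simplex, and it attains its supremum $\lambda>0$ at some other point $x$. As $G$ is critical, all coordinates of $x$ are positive. Hence the gradient of $p_G-\lambda q$ vanishes at $x$, which is the stated equation.
\end{proof}

Let $K_4$ be the complete $3$-graph on four vertices. Put $K_4^-=\{123,124,134\}$ and $C_5^-=\{123,234,345,451\}$.

\begin{lemma}\label{lem:small}
A critical $3$-graph with at most four vertices is a single edge, $K_4^-$ or $K_4$. Their values of $\lambda$ are $1/24$, $1/(9+4\sqrt6)$ and $1/15$, respectively.
\end{lemma}

\begin{proof}
Two edges do not cover all pairs of four vertices, so the list follows from Lemma~\ref{lem:crit}(a). The AM--GM inequality gives $e_{21}\ge6e_3$ for three variables and $e_{21}\ge3e_3$ for four variables, with equality for equal weights. By \eqref{eq:q}, this settles the single edge and $K_4$.

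For $K_4^-$, the weights $(1-3s,s,s,s)$ give $p_G/q=s(1-3s)/(3-9s+8s^2)$. The maximum of this function on $[0,1/3]$ is $1/(9+4\sqrt6)>1/24$. Hence $K_4^-$ is critical. It remains to check that the weights in Lemma~\ref{lem:crit}(b) have this form. They satisfy
\[
x_1(x_3+x_4)=3\lambda(1-x_2^2),\qquad x_1(x_2+x_4)=3\lambda(1-x_3^2).
\]
If $x_2\ne x_3$, subtraction gives $x_1=3\lambda(x_2+x_3)$, and so $(x_2+x_3)(x_3+x_4)+x_2^2=1$. The left side is at most $(x_2+x_3+x_4)^2<1$, a contradiction. By symmetry, $x_2=x_3=x_4$.
\end{proof}

\subsection{Forbidden subgraphs}\label{sec:forb}

We need two sufficient conditions for $\lambda(G)\le1/24$. Following~\cite{BL}, call $G$ \emph{orientable} if all its edges are cyclic triangles of one tournament. The first lemma is the weighted form of a bound of Kendall and Babington Smith~\cite{KS}.

\begin{lemma}\label{lem:orient}
If $G$ is orientable, then $\lambda(G)\le1/24$.
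\end{lemma}

\begin{proof}
Put $\sigma(v,u)=1$ if $v\to u$ and $\sigma(v,u)=-1$ if $u\to v$. For a triple, add up $\sigma(v,u)\sigma(v,w)$ over the three choices of $v$, where $u,w$ are the other two vertices. The result is $-3$ if the triple is cyclic and $1$ otherwise. Therefore
\[
0\le\sum_vx_v\Big(\sum_{u\ne v}\sigma(v,u)x_u\Big)^2\le e_{21}(x)+2e_3(x)-8p_G(x)=\frac{q(x)}3-8p_G(x).\qedhere
\]
\end{proof}

Call $v$ a \emph{pivot} of the triple $\{u,v,w\}$ if $u$ and $w$ have a common neighbor in $L(v)$. Some edge has a pivot if and only if $G$ contains $K_4^-$. If both $v$ and $u$ are pivots of $\{u,v,w\}$, there are edges $wtv$, $tvu$, $vut'$, $ut'w$. They form a $C_5^-$ if $t\ne t'$, and a $K_4^-$ if $t=t'$. So the next lemma applies to every $\{K_4^-,C_5^-\}$-free $3$-graph. It follows from~\cite{LMP,BLLP}, where flag algebras are used. We give a short direct proof.

\begin{lemma}\label{lem:pivot}
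If no edge of $G$ has a pivot and no triple has two pivots, then $\lambda(G)\le1/24$.
\end{lemma}

\begin{proof}
Take positive weights $x$ and fix $v$. For $u\ne v$, let $d(u)=x(N(u,v))$. Let $R_v(u)$ be the set of vertices that have a common neighbor with $u$ in $L(v)$; it may contain $u$ itself. This set contains $N(t,v)$ for every $t\in N(u,v)$. Hence, if $d(u)>0$, averaging over $t$ gives
\[
x(R_v(u))\ge\sum_{t\in N(u,v)}x_t\,\frac{d(t)}{d(u)}.
\]
It follows that
\[
\sum_{u\ne v}x_u\,x(R_v(u))\ge\sum_{ut\in L(v)}x_ux_t\Big(\frac{d(t)}{d(u)}+\frac{d(u)}{d(t)}\Big)\ge2\ell_v(x).
\]
Multiply by $x_v$ and sum over $v$. The right side becomes $6p_G(x)$. On the left, the terms coming from $u\in R_v(u)$ add up to at most $e_{21}(x)$, and the other terms count each triple twice for each of its pivots. By hypothesis, $6p_G(x)\le e_{21}(x)+2(e_3(x)-p_G(x))$. Now apply \eqref{eq:q}.
\end{proof}

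Both lemmas can fail to apply along a whole curve of shapes. Suppose that $T$ has an angle of $30^\circ$. On each angle bisector of an equilateral triangle $uvw$, place a point that forms a copy of $T$ with each of the two adjacent sides. Then all three of $u,v,w$ are pivots of $\{u,v,w\}$. Moreover, the resulting $3$-graph is not orientable, since each pivot would have to be a source or a sink of $\{u,v,w\}$.

\subsection{A structural result}

We identify the plane with $\C$. Let $G(T)$ be the $3$-graph on $\C$ whose edges are the triangles exactly similar to $T$, and put $\lambda(T)=\lambda(G(T))\ge1/24$. For a finite set $P$, let $G(P,T,\eps)$ be the $3$-graph of the triples of $P$ that are $\eps$-similar to $T$. Let $S$ be the set of numbers $g$ such that $\{0,1,g\}$ is similar to $T$. It has at most $12$ elements and is closed under $g\mapsto1/g$.

The next two lemmas, together with Lemma~\ref{lem:crit}(b), prove Theorem~\ref{thm:finite}.

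\begin{lemma}\label{lem:47}
There is a critical induced subgraph $G$ of $G(T)$ with at most $47$ vertices and $\lambda(G)=\lambda(T)$.
\end{lemma}

\begin{proof}
Let $G$ be any critical induced subgraph with $\lambda(G)\ge1/24$, say with $k$ vertices. Take $x$ from Lemma~\ref{lem:crit}(b) and put $s=\sum_v x_v^2$. Every pair lies in at most $12$ edges, so
\[
\frac{k-s}{8}\le\sum_v\ell_v(x)=\sum_{\{u,w\}}|N(u,w)|\,x_ux_w\le6(1-s).
\]
Thus $k\le48-47s<48$. Only finitely many $3$-graphs have at most $47$ vertices, so the supremum defining $\lambda(T)$ is attained.
\end{proof}

\begin{lemma}\label{lem:eps}
For every $T$ and all sufficiently small $\eps>0$, we have $h(T,\eps)=\lambda(T)$.
\end{lemma}

\begin{proof}
The lower bound is the construction of~\cite{BF}. Let $G$ be a finite subgraph of $G(T)$ with positive integer weights $x$. Replace each vertex $v$ by a tiny copy of an optimal set of $mx_v$ points. Letting $m\to\infty$ gives $h(T,\eps)\,q(x)\ge p_G(x)$. By homogeneity and continuity, $h(T,\eps)\ge\lambda(T)$ for every $\eps$.

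Suppose that $h(T,\eps_j)>\lambda(T)$ for a sequence $\eps_j\to0$. Taking all weights equal to $1$ in a large optimal set, and then passing to a subset, we find finite sets $P_j$ such that $G_j=G(P_j,T,\eps_j)$ is critical and $\lambda(G_j)>\lambda(T)\ge1/24$. View the weights from Lemma~\ref{lem:crit}(b) as a probability measure $\mu_j$ on $P_j$. They satisfy $(1-x_v^2)/8\le\ell_v(x)\le(1-x_v)^2/2$. Therefore
\begin{equation}\label{eq:deg}
x_v\le3/5\quad\text{and}\quad\ell_v(x)\ge2/25\qquad\text{for all }v\in P_j.
\end{equation}

Take a smallest closed disc of $\mu_j$-measure at least $19/20$. Its radius is positive by \eqref{eq:deg}, so after a similarity we may assume that it is the unit disc. Since $2/25>1/20$, every $v\in P_j$ forms an edge with two points of this disc. The side ratios of the edges are bounded, so the sets $P_j$ are uniformly bounded.

Pass to a subsequence along which $\mu_j$ converges weakly to a measure $\mu$ and $P_j$ converges in the Hausdorff metric to a compact set $Q$. The measure $\mu$ is supported on $Q$. It is not a point mass, by the minimality of the disc. Hence $|Q|\ge2$.

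\begin{claim}
The set $Q$ is finite.
\end{claim}

\begin{proof}
Let $y\in Q$, choose $y_j\in P_j$ with $y_j\to y$, and consider the closed symmetric set
\[
Z=\{(u,w)\in\C^2:\ w-y=g(u-y)\text{ for some }g\in S\}.
\]
For every $\delta>0$ and all large $j$, every edge of the link of $y_j$ lies within distance $\delta$ of $Z$, in either order. By \eqref{eq:deg} and weak convergence, $(\mu\times\mu)(Z)\ge4/25$.

Let $A$ be the finite set of atoms of $\mu$ of mass at least $1/200$. For each $u$, at most $12$ points $w$ satisfy $(u,w)\in Z$. By Fubini's theorem and symmetry, $Z\setminus A^2$ has measure at most $24/200<4/25$. So $Z$ meets $A^2$. This means that either $y\in A$, or $y$ forms a triangle similar to $T$ with two points of $A$. There are only finitely many such points $y$.
\end{proof}

For large $j$, the set $P_j$ thus splits into $|Q|$ nonempty clusters, which shrink to the points of $Q$. This partition is eventually closed, because a triangle with exactly two vertices in one cluster has an angle tending to $0$. By Lemma~\ref{lem:crit}(a), the clusters are single points. As $Q$ has only finitely many triples, for large $j$ every edge of $G_j$ corresponds to a triple of $Q$ that is exactly similar to $T$. Then $\lambda(G_j)\le\lambda(T)$, a contradiction.
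\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:eps}, it is enough to study $\lambda(T)$.

\subsection{Specialization}

Let $K$ be a field and let $z,z'\in K\setminus\{0,1\}$. Define $G_K(z,z')$ to be the $3$-graph on $K$ whose edges are the triples that can be labeled $a,b,c$ so that
\[
c-a=z(b-a)\qquad\text{or}\qquad c-a=z'(b-a).
\]
If $T$ has vertices $0,1,z$, then $G(T)=G_\C(z,\bar z)$. Let $\Gamma(z,z')$ be the subgroup of $K^\times$ generated by $-z$, $z-1$, $-z'$ and $z'-1$.

\begin{lemma}\label{lem:gamma}
If $-1\notin\Gamma(z,z')$, then $\lambda(G_K(z,z'))\le1/24$.
\end{lemma}

\begin{proof}
The cosets of $\Gamma(z,z')$ fall into pairs $\{C,-C\}$ with $C\ne-C$. Choose one coset from each pair, and let $u\to v$ if $v-u$ lies in a chosen coset. If $c-a=z(b-a)$, then $c-b=(z-1)(b-a)$ and $a-c=-z(b-a)$. So $b-a$, $c-b$ and $a-c$ lie in one coset, and $abc$ is cyclic. The same holds for $z'$. Now apply Lemma~\ref{lem:orient}.
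\end{proof}

The next lemma is the key step. It is in the spirit of Lenstra's observation~\cite{Len} that a set whose differences are all units embeds into every residue field. In our setting, criticality takes the place of the assumption on the differences.

\begin{lemma}\label{lem:spec}
Let $R$ be a subring of $\C$ in which $z$, $1-z$, $z'$ and $1-z'$ are units. Let $\varphi$ be a ring homomorphism from $R$ to a field $K$. Then every critical subgraph $G$ of $G_\C(z,z')$ is isomorphic to a subgraph of $G_K(\varphi(z),\varphi(z'))$. In particular, $G$ has at most $|K|$ vertices, and
\[
\lambda(G_\C(z,z'))\le\lambda\big(G_K(\varphi(z),\varphi(z'))\big).
\]
\end{lemma}

\begin{proof}
Translate $G$ so that $0$ is a vertex, and let $M\subseteq\C$ be the $R$-module generated by the vertices. It is nonzero, finitely generated and torsion-free. Let $\mathfrak p=\ker\varphi$. By Nakayama's lemma, $M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}$ is a nonzero vector space over the fraction field of $R/\mathfrak p$, and this field embeds in $K$. A nonzero linear functional on this space yields a nonzero additive map $f\colon M\to K$ with $f(rm)=\varphi(r)f(m)$ for all $r\in R$ and $m\in M$.

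Since $f(0)=0$ and the vertices generate $M$, the map $f$ is not constant on $V(G)$. If $c-a=z(b-a)$, then $f(c)-f(a)=\varphi(z)(f(b)-f(a))$, and likewise for $z'$. We have $\varphi(z),\varphi(z')\notin\{0,1\}$. So $f$ sends each edge of $G$ either to a single point or onto an edge of $G_K(\varphi(z),\varphi(z'))$. Hence the fibers of $f$ form a closed partition of $G$. By Lemma~\ref{lem:crit}(a), $f$ is injective on $V(G)$.
\end{proof}

We write $\F_4=\{0,1,\omega,\omega^2\}$. Lemmas~\ref{lem:small} and~\ref{lem:spec} have the following consequence.

\begin{lemma}\label{lem:F4}
Let $T$ have vertices $0,1,z$. Suppose that some subring of $\C$ in which $z$, $1-z$, $\bar z$ and $1-\bar z$ are units has a homomorphism to $\F_4$. Then every critical subgraph of $G(T)$ is a single edge, $K_4^-$ or $K_4$. \qed
\end{lemma}

\subsection{Isosceles triangles}

For an odd prime $p$, let $A_p=G_{\F_p}(2,1/2)$. Its edges are the three-term arithmetic progressions in $\F_p$.

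\begin{lemma}\label{lem:AP}
If $p\in\{3,11\}$ or $p\ge17$, then $\lambda(A_p)\le1/24$. Moreover, $A_{13}$ is $K_4^-$-free.
\end{lemma}

\begin{proof}
The $3$-graph $A_3$ is a single edge. For $p=11$, the group $\Gamma(2,1/2)$ is generated by $-2=3^2$, while $-1$ is not a square. So Lemma~\ref{lem:gamma} applies.

Let $p\ge13$. If $uvw$ is an edge, then $(w-v)/(u-v)\in\{-1,2,\frac12\}$. If $v$ is a pivot of $\{u,v,w\}$, then this ratio is a product of two such numbers and differs from $1$. Hence it lies in
\[
D=\{-2,\,-\tfrac12,\,4,\,\tfrac14\}.
\]
An element of $D$ can be congruent to $-1$, $2$ or $\frac12$ modulo an odd prime only if that prime is $5$ or $7$. So no edge has a pivot, and $A_p$ is $K_4^-$-free.

If both $v$ and $u$ are pivots of $\{u,v,w\}$, then $m=(w-v)/(u-v)$ and $m'=(w-u)/(v-u)$ lie in $D$ and satisfy $m+m'=1$. For the ten unordered pairs $m,m'\in D$, the values of $m+m'-1$ are
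\[
-5,\quad-\tfrac72,\quad1,\quad-\tfrac{11}4,\quad-2,\quad\tfrac52,\quad-\tfrac54,\quad7,\quad\tfrac{13}4,\quad-\tfrac12 .
\]
None of them vanishes modulo a prime $p\ge17$. So Lemma~\ref{lem:pivot} applies to these primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $T$ have vertices $0,1,z$ with $z=e^{i\theta}$ and $0<\theta<\pi$. Then $\bar z=1/z$ and $\bar z-1=(z-1)/(-z)$. So $\Gamma(z,\bar z)$ is generated by $-z$ and $z-1$, and we may use the ring $R=\Z[z,z^{-1},(1-z)^{-1}]$ in Lemmas~\ref{lem:spec} and~\ref{lem:F4}.

Suppose first that $z$ is not a root of unity. Then $|z-1|\ne1$. An equation $(-z)^a(z-1)^b=-1$ would force $b=0$ and make $z$ a root of unity. Hence $\lambda(T)=1/24$ by Lemma~\ref{lem:gamma}.

Now let $z$ have order $m$, so that $\Z[z]\cong\Z[t]/(\Phi_m(t))$, where $\Phi_m$ is the cyclotomic polynomial. We have $m\ge3$, and $m\ne4$ because $\theta\ne90^\circ$.

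\medskip\noindent\textbf{Case 1:} $m\ge5$.

\noindent If $m=6$, put $p=3=\Phi_6(2)$. Otherwise, Bang's theorem~\cite{Bang} gives a prime $p$ modulo which $2$ has order exactly $m$. Then $p$ divides $\Phi_m(2)$, and $p\ge11$ because the orders of $2$ modulo $3,5,7$ are $2,4,3$. In both cases $z\mapsto2$ defines a homomorphism $R\to\F_p$. By Lemma~\ref{lem:spec}, every critical subgraph of $G(T)$ embeds into $A_p$. If $p\ne13$, then $\lambda(T)=1/24$ by Lemma~\ref{lem:AP}.

If $p=13$, then $m=12$, and every critical subgraph is $K_4^-$-free by Lemma~\ref{lem:AP}. Since $\Phi_{12}(\omega)=\omega^4-\omega^2+1=0$ in $\F_4$, there is also a homomorphism $R\to\F_4$ with $z\mapsto\omega$. By Lemma~\ref{lem:F4}, every critical subgraph is a single edge. Again $\lambda(T)=1/24$.

\medskip\noindent\textbf{Case 2:} $m=3$, that is, $\theta=120^\circ$.

\noindent The assignment $z\mapsto\omega$ defines a homomorphism $R\to\F_4$, so Lemma~\ref{lem:F4} applies. An equilateral triangle together with its center spans a $K_4^-$ in $G(T)$. There is no $K_4$. Indeed, a longest pair of a $K_4$ would be the base of both triangles containing it, and their two apexes would form an equilateral triangle with an endpoint of the base. By Lemma~\ref{lem:small}, $\lambda(T)=1/(9+4\sqrt6)$.
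\end{proof}

\subsection{Transcendental triangles}

Let $T$ have vertices $0,1,z$ with $\operatorname{Im}z>0$, and angles $\alpha,\beta,\gamma$ at these vertices. The number $z$ is algebraic if and only if the side ratios $|z|$ and $|1-z|$ are both algebraic. Put
\[
X=e^{2i\alpha},\qquad Y=e^{2i\beta},\qquad W=e^{2i\gamma},
\]
so that $XYW=1$. From $z/\bar z=X$ and $(1-\bar z)/(1-z)=Y$ we obtain
\begin{equation}\label{eq:XY}
z=\frac{X(1-Y)}{1-XY},\qquad\bar z=\frac{1-Y}{1-XY},\qquad1-z=\frac{1-X}{1-XY},\qquad1-\bar z=\frac{Y(1-X)}{1-XY}.
\end{equation}

\begin{lemma}\label{lem:line}
If $\lambda(T)>1/24$, then there are coprime integers $k,l$ such that $X^kY^l$ is a root of unity. In particular, $\alpha,\beta,\gamma$ are linearly dependent over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gamma}, we have $(-z)^a(z-1)^b(-\bar z)^c(\bar z-1)^d=-1$ for some integers $a,b,c,d$. If $a=c$ and $b=d$, the left side is positive. So $(a-c,d-b)\ne(0,0)$. Dividing the equation by its complex conjugate gives $X^{a-c}Y^{d-b}=1$. Now divide the two exponents by their greatest common divisor. The last statement follows because $\alpha+\beta+\gamma=\pi$.
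\end{proof}

\begin{lemma}\label{lem:trans}
Suppose that $T$ has a transcendental side ratio. Then $\lambda(T)=1/15$ if $T$ is right-angled, and $\lambda(T)=1/24$ otherwise.
\end{lemma}

\begin{proof}
The number $z$ is transcendental for every labeling of the vertices. If $T$ is right-angled, label it so that $\alpha=\pi/2$. Then $\bar z=-z$, and $z\mapsto\omega$ defines a homomorphism from $\Z[z,z^{-1},(1-z^2)^{-1}]$ to $\F_4$. Lemmas~\ref{lem:F4} and~\ref{lem:small} give $\lambda(T)\le1/15$, and a rectangle gives equality.

From now on, let $T$ have no right angle, and suppose that $\lambda(T)>1/24$. By Lemma~\ref{lem:line}, $X^kY^l=\eta$ for some root of unity $\eta$ and coprime integers $k,l$. Let $B$ be the set of the six numbers $\pm1$, $\pm i$, $e^{\pm i\pi/3}$.

\begin{claim}\label{cl:iso}
Put $d_1=l-2k$, $d_2=k-2l$ and $d_3=k+l$. If $d_j\ne0$, then every solution of $y^{d_j}=\eta$ lies in $B$.
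\end{claim}

\begin{proof}
Choose integers $k',l'$ with $kl'-lk'=1$, and put $t=X^{k'}Y^{l'}$. Then $X=\eta^{l'}t^{-l}$ and $Y=\eta^{-k'}t^k$. By \eqref{eq:XY}, $t$ is transcendental. So $\Z[\eta][t,t^{-1}]$ is a Laurent polynomial ring over $\Z[\eta]$.

Suppose that $y\notin B$ solves $y^{d_j}=\eta$. Then $|y|=1$. For $j=1,2,3$, respectively, let $(X_0,Y_0,W_0)$ be
\[
(y^{-2},y,y),\qquad(y,y^{-2},y),\qquad(y,y,y^{-2}).
\]
In each case $X_0^kY_0^l=\eta$. Fixing $\eta$ and sending $t$ to $X_0^{k'}Y_0^{l'}$ therefore defines a homomorphism $\varphi$ to $\C$ that maps $(X,Y,W)$ to $(X_0,Y_0,W_0)$. None of $X_0,Y_0,W_0$ equals $1$. So $\varphi$ extends to the ring $R$ obtained by inverting $1-X$, $1-Y$ and $1-XY$. By \eqref{eq:XY}, the numbers $z,1-z,\bar z,1-\bar z$ are units of $R$.

Let $z_0=\varphi(z)$. As $|X_0|=|Y_0|=1$, the formulas \eqref{eq:XY} give
\[
\varphi(\bar z)=\bar z_0,\qquad z_0/\bar z_0=X_0\ne1,\qquad(1-\bar z_0)/(1-z_0)=Y_0.
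\]
Thus $0,1,z_0$ are the vertices of a nondegenerate triangle $T_0$. Its doubled angles are the arguments of $X_0,Y_0,W_0$, or those of their three inverses. So $T_0$ is isosceles, and its base angle $\delta$ satisfies $e^{2i\delta}=y^{\pm1}$. Since $y\notin B$, the angle $\delta$ is neither $45^\circ$ nor $30^\circ$. Lemma~\ref{lem:spec} and Theorem~\ref{thm:iso} give $\lambda(T)\le\lambda(T_0)=1/24$, a contradiction.
\end{proof}

The solutions of $y^d=\eta$ form a regular $|d|$-gon on the unit circle. The set $B$ contains no regular pentagon, since it consists of twelfth roots of unity, and it is not a regular hexagon. Hence $|d_j|\le4$ for all $j$. As $3k=d_3-d_1$ and $3l=d_3-d_2$, we get $|k|,|l|\le2$. The coprime pairs satisfying all these bounds are, up to sign,
\[
(1,0),\ (0,1),\ (1,1)\qquad\text{and}\qquad(1,-1),\ (2,1),\ (1,2).
\]
The first three say that one of $X,Y,W$ is a root of unity. The last three say that a quotient of two of them is. Claim~\ref{cl:iso} holds for every labeling of $T$, so after relabeling two cases remain.

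\medskip\noindent\textbf{Case 1:} $X=\eta$.

\noindent Here $d_1=-2$. The only antipodal pairs in $B$ are $\{\pm1\}$ and $\{\pm i\}$, so $\eta=\pm1$. This is impossible, because $0<\alpha<\pi$ and $\alpha\ne\pi/2$.

\medskip\noindent\textbf{Case 2:} $X/Y=\eta$.

\noindent Here $d_1=-3$. The only equilateral triangle in $B$ is $\{-1,e^{\pm i\pi/3}\}$, so $\eta=-1$. Exchanging $\alpha$ and $\beta$ if necessary, we have
\[
\alpha=\beta+\pi/2,\qquad\gamma=\pi/2-2\beta.
\]
By \eqref{eq:XY}, $Y$ is transcendental. So $Y\mapsto\omega$ defines a homomorphism from $\Z[Y,Y^{-1},(1-Y^4)^{-1}]$ to $\F_4$. In this ring $1-Y$, $1-X=1+Y$ and $1-XY=1+Y^2$ are units, so Lemma~\ref{lem:F4} applies. As $\lambda(T)>1/24$, the $3$-graph $G(T)$ must contain $K_4^-$.

Going around the vertex of degree three in this $K_4^-$, we find
\[
\pm\delta_1\pm\delta_2\pm\delta_3\equiv0\pmod{2\pi}\qquad\text{with }\delta_1,\delta_2,\delta_3\in\{\alpha,\beta,\gamma\}.
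\]
Since $\beta/\pi$ is irrational, the multiples of $\beta$ must cancel. Up to sign, the sum is then $\gamma+2\beta$, $\gamma+\alpha+\beta$ or $\gamma+2\alpha$. These equal $\pi/2$, $\pi$ and $3\pi/2$, a contradiction.
\end{proof}

\subsection{Finiteness of the exceptional set}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\E$ consist of the right-angled shapes with $\lambda(T)>1/15$ and the other shapes with $\lambda(T)>1/24$. The rectangle and the single triangle show that these two thresholds are always lower bounds. By Lemma~\ref{lem:eps}, every $T\notin\E$ therefore has the stated density. By Lemmas~\ref{lem:line} and~\ref{lem:trans}, every shape in $\E$ has rationally dependent angles and algebraic side ratios. In particular, $\E$ is countable.

It remains to show that $\E$ is finite. For a finite $3$-graph $F$, let $Z_F$ be the set of all $z$ in the upper half-plane such that $G_\C(z,\bar z)$ contains a copy of $F$. Membership in $Z_F$ is expressed by polynomial equations and inequations in the real coordinates of $z$ and of $|V(F)|$ existentially quantified points. By the Tarski--Seidenberg theorem~\cite[Chapter~2]{BCR}, the set $Z_F$ is semialgebraic. So is the set of parameters $z$ of right-angled triangles.

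By Lemma~\ref{lem:47}, we have $\lambda(T)>c$ if and only if $z\in Z_F$ for some $F$ with at most $47$ vertices and $\lambda(F)>c$. Hence the parameters of the shapes in $\E$ form a semialgebraic set. A countable semialgebraic set is finite.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

Theorem~\ref{thm:main} and \eqref{eq:BF} give the upper bounds $(n^3-n)/24$ and $(n^3-n)/15$. The iterated three-cluster construction gives the lower bounds when $T$ is not right-angled. When $T$ is right-angled and $n$ is a power of $4$, the iterated rectangle has $f(n)$ triangles $\eps$-similar to $T$, where $f(1)=0$ and $f(4m)=4m^3+4f(m)$. This recursion gives $f(n)=(n^3-n)/15$. \qed

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} falls short of a complete classification, because we have no explicit list of $\E$. Lemma~\ref{lem:47} and quantifier elimination make $\E$ and the corresponding densities computable in principle, but not in practice. The three shapes of B\'ar\'any and F\"uredi are the only members of $\E$ that we know.

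\begin{ques}
Does $\E$ consist exactly of the isosceles right triangle, the triangle with angles $120^\circ,30^\circ,30^\circ$, and the triangle with sides $1,\rho,\rho^{3/2}$?
\end{ques}

For the second of these shapes, Theorem~\ref{thm:iso} shows that the four-point construction of~\cite{BF} is optimal. For the third it is not. Let $\tau$ be a nonreal root of $\tau^3=\tau+1$, so that $|\tau|=\rho^{-1/2}$. Number the points
\[
-\tau^4,\quad0,\quad1,\quad\tau^3,\quad\tau^5
\]
from $1$ to $5$. Each of the triples $124$, $125$, $135$, $234$, $245$, $345$ has side lengths $|\tau|^j,|\tau|^{j+1},|\tau|^{j+3}$ for some $j$, and so has the required shape. The weights $(1,2,1,2,2)$ give
\[
\lambda(T)\ge\frac{26}{486}=\frac{13}{243}>\frac1{9+4\sqrt6}.
\]

We have also not determined $h(n,T,\eps)$ for every $n$. Hou and Zhao~\cite{HZ} recently showed that the iterated three-part construction is exactly optimal, for all $n$, in a related problem of Erd\H{o}s and Hajnal on ordered rainbow triangles. In the geometric problem this fails for some shapes of density $1/24$. For instance, a regular pentagon spans five triangles with angles $36^\circ,72^\circ,72^\circ$, while the construction gives only four on five points~\cite{BF}.

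\begin{ques}
For all but finitely many triangles $T$ without a right angle, is the iterated three-cluster construction exactly optimal for every $n$ once $\eps$ is small enough?
\end{ques}

\end{document}
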